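\documentclass[12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

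\begin{document}

\title{A sink theorem for the Kazhdan--Lusztig basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haiman conjectured that the symmetric function of every Kazhdan--Lusztig basis element in type $A$ is $e$-positive. We prove, for every permutation and in every $q$-degree, that its $e$-coefficients have nonnegative sum over the partitions with any given number of parts. This extends Stanley's sink theorem from unit interval graphs to the whole Kazhdan--Lusztig basis, and it settles the positivity part of Haiman's conjecture on the span of the hook characters. The proof shows that every Soergel module has a basis labeled by monotone maps, whose fixed points play the role of sinks. For annular webs we express the same sums by a subtraction-free state sum.
\end{abstract}

\maketitle

\section{Introduction}

Closure in the annulus assigns a symmetric function $X_h$ to each element $h$ of the Hecke algebra $H_n$ of the symmetric group~\cite{Tur88}. When $h$ is a web, Oh and Yoon~\cite{OY26} computed $X_h$ by counting colorings, and a conjecture of Queffelec and Rose~\cite{QR18} predicts that it is $e$-positive. A web with unit boundary strands is a nonnegative combination of the Kazhdan--Lusztig basis elements $C_w$. For such webs the prediction is therefore a special case of an older conjecture of Haiman. Write $X_h=\sum_{\lambda\vdash n}\phi^\lambda(h)\,e_\lambda$.

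\begin{conjecture}[{\cite[Conjecture~2.1]{Hai93}}]
\label{conj:haiman}
For every $w\in S_n$ and $\lambda\vdash n$, the Laurent polynomial $\phi^\lambda(C_w)$ has nonnegative unimodal coefficients.
\end{conjecture}

Haiman proved the weaker statement that $X_{C_w}$ is Schur-positive. McNulty proved the conjecture for hooks $\lambda$~\cite{McNa,McNb} and verified it for $n\leq10$~\cite{McNc}. At $q=1$ it also holds for shapes with at most two columns; see~\cite{McNa}. For smooth permutations it reduces to unit interval graphs~\cite{CHSS16,AN22}, where positivity is due to Hikita~\cite{Hik24} at $q=1$ and to~\cite{OAI26} in general.

\subsection{Overview}

The oldest general evidence for the $e$-positivity of chromatic symmetric functions is Stanley's sink theorem~\cite[Theorem~3.3]{Sta95}, graded by Shareshian and Wachs~\cite{SW16}. It says that the sum of the $e$-coefficients over partitions with $k$ parts counts acyclic orientations with $k$ sinks. A general Kazhdan--Lusztig element has no underlying graph. In this paper we find a substitute for its acyclic orientations and prove the sink theorem for all of them.

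Let $\calO_n$ be the monoid of weakly increasing, or \emph{monotone}, maps from $\{1,\dots,n\}$ to itself, with the left-to-right product $fg=g\circ f$. Let $u_i\in\calO_n$ send $i$ to $i+1$, and let $d_i\in\calO_n$ send $i+1$ to $i$. Both fix all other points. Write $C_i=C_{s_i}$.

\begin{theoremA}
\label{thm:A}
There is a homomorphism of $\BZ[q^{\pm1}]$-algebras
\[
\rho:H_n\longrightarrow\BZ[q^{\pm1}]\calO_n,\qquad
\rho(h)=\sum_{f\in\calO_n}\rho_f(h)\,f,
\]
with $\rho(C_i)=q\,u_i+q^{-1}d_i$. Moreover, $\rho_f(C_w)\in\BZ_{\geq0}[q^{\pm1}]$ for all $w\in S_n$ and $f\in\calO_n$.
\end{theoremA}

To prove this we attach $n$ flags of subspaces to each Soergel module. Two flags in a vector space always admit a common adapted basis, but three need not. We show that these $n$ flags do, and that $\rho_f(C_w)$ counts the basis vectors in position $f$.

We then identify the fixed points of $f$ as the analogue of sinks.

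\begin{theoremA}
\label{thm:B}
For every $w\in S_n$ and every $k$,
\[
\sum_{\substack{\lambda\vdash n\\ \ell(\lambda)=k}}\phi^\lambda(C_w)
=\sum_{\substack{f\in\calO_n\\ |\Fix(f)|=k}}\rho_f(C_w)
\ \in\ \BZ_{\geq0}[q^{\pm1}].
\]
\end{theoremA}

Thus every positivity statement that Conjecture~\ref{conj:haiman} makes about linear combinations of hook characters is true (Corollary~\ref{cor:cone}). Recording the set of fixed points gives finer inequalities for Kazhdan--Lusztig polynomials (Corollary~\ref{cor:sinkset}).

Finally, for an annular web of arbitrary thickness we give an explicit version. A \emph{routing} chooses one incoming edge at every merge. Its weight and its number of cycles are defined in Section~\ref{sec:webs}.

\begin{theoremA}
\label{thm:C}
Let $W$ be an annular web of degree $n\geq1$. Then
\[
\sum_{\lambda\vdash n}z^{\ell(\lambda)}\,[e_\lambda]X_W
=\sum_{r\ \mathrm{routing}}\wt(r)\,z^{\cyc(r)},
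\qquad \wt(r)\in\BZ_{\geq0}[q^{\pm1}].
\]
In particular, for $0\leq j<n$,
\[
[s_{(j+1,1^{n-j-1})}]X_W=\sum_r\binom{\cyc(r)-1}{j}\wt(r).
\]
\end{theoremA}

This sharpens the positivity of hook Schur coefficients in~\cite[Theorem~B]{OY26}.

These results do not prove Conjecture~\ref{conj:haiman}. We do not separate partitions having the same number of parts, and we do not prove unimodality. Remark~\ref{rem:limit} shows that the first restriction is inherent in $\rho$.

Several ingredients have precedents. Alcaraz and Rittenberg~\cite{AR93} observed that reaction--diffusion systems, including coalescing particles, realize Hecke algebras. Each of our flags is a filtration by support, in the spirit of~\cite{Soe92,Gob17}. The positivity attached to one such filtration is known from hyperbolic localization~\cite{BB03,GH07} and is a main input of~\cite{McNa,McNb}. What is new here is the compatibility of all $n$ flags. Theorem~\ref{thm:C} is modeled on the cycle-rooted spanning forest formula of Forman and Kenyon~\cite{For93,Ken11}. The sums in Theorem~\ref{thm:B} were known to give nonnegative immanants of totally nonnegative matrices, a weaker property which Skandera used to order the hook immanants; see~\cite{DW26}.

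\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and states the results we quote. Section~\ref{sec:monotone} constructs the flags and proves Theorem~\ref{thm:A}. Section~\ref{sec:expansion} proves Theorem~\ref{thm:B} and its corollaries, and Section~\ref{sec:webs} proves Theorem~\ref{thm:C}. Section~\ref{sec:graphs} recovers acyclic orientations in the case of unit interval graphs.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Symmetric functions}

We use the bases $e_\lambda,h_\lambda,m_\lambda,s_\lambda$, the Hall inner product, and the Kostka numbers $K_{\lambda\mu}$ as in~\cite{Mac95}. The number of parts of $\lambda$ is $\ell(\lambda)$, and its conjugate is $\lambda'$. We put $[k]=(q^k-q^{-k})/(q-q^{-1})$ and form the $q$-binomial coefficients from these $q$-integers.

A monomial involving exactly $\ell$ variables arises in $e_jh_{n-j}$ once for each choice of $j$ of them. Hence, for $\lambda\vdash n$,
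\begin{equation}
\label{eq:binom}
[m_\lambda]\,e_jh_{n-j}=\langle e_\lambda,h_je_{n-j}\rangle=\binom{\ell(\lambda)}{j}.
\end{equation}
A semistandard tableau of hook shape and given content is determined by the entries below its corner. Hence
\begin{equation}
\label{eq:hookkostka}
K_{(n-j,1^j),\lambda}=\binom{\ell(\lambda)-1}{j}.
\end{equation}

\subsection{Hecke algebras}

The algebra $H_n$ is generated over $\BZ[q^{\pm1}]$ by $T_1,\dots,T_{n-1}$, subject to the braid relations and $(T_i-q)(T_i+q^{-1})=0$. Its Kazhdan--Lusztig basis is
\[
C_w=\sum_{y\leq w}q^{\ell(y)-\ell(w)}P_{y,w}(q^2)\,T_y,
\]
so that $C_i=T_i+q^{-1}$. This is the basis called $C'_w$ in~\cite{Hai93}, whose parameter is our $q^2$.

Over $\mathbb{Q}(q)$ the algebra is split semisimple. Its irreducible characters $\chi^\lambda$ take values in $\BZ[q^{\pm1}]$ on $H_n$ and specialize at $q=1$ to those of $S_n$; see~\cite{GP00}. We define
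\[
X_h:=\sum_{\lambda\vdash n}\chi^\lambda(h)\,s_{\lambda'}=\sum_{\lambda\vdash n}\phi^\lambda(h)\,e_\lambda .
\]
Equivalently, the \emph{monomial characters} $\phi^\mu$ are determined by $\chi^\lambda=\sum_\mu K_{\lambda\mu}\phi^\mu$.

Let $V$ be a left or right $H_n$-module that is free of finite rank over $\BZ[q^{\pm1}]$. Its character is $\sum a_\lambda\chi^\lambda$ for some integers $a_\lambda$, and these can be read off at $q=1$. So if $V|_{q=1}$ has Frobenius characteristic $F$, then
\begin{equation}
\label{eq:tits}
\operatorname{Tr}_V(h)=\sum_{\mu\vdash n}\bigl([m_\mu]F\bigr)\,\phi^\mu(h).
\end{equation}

\subsection{Soergel bimodules}

Let $R=\BR[x_1,\dots,x_n]$ with $\deg x_a=2$, and let $R_+$ be the ideal generated by the variables. For a graded space $V$, put $V(1)^d=V^{d+1}$ and $\dim_qV=\sum_dq^{-d}\dim V^d$. Set
\[
B_i=R\otimes_{R^{s_i}}R\,(1).
\]
A \emph{Bott--Samelson bimodule} is a product $B_{i_1}\otimes_R\cdots\otimes_RB_{i_m}$. The category $\calS$ of \emph{Soergel bimodules} consists of the direct summands of finite direct sums of their shifts. Its split Grothendieck ring $[\calS]$ is a $\BZ[q^{\pm1}]$-algebra, with $q$ acting by $(1)$.

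\begin{theorem}[\cite{Soe92,EW14}]
\label{thm:soergel}
There is an isomorphism of $\BZ[q^{\pm1}]$-algebras $H_n\to[\calS]$ sending $C_i$ to $[B_i]$. It sends each $C_w$ to the class of a Soergel bimodule $B_w$.
\end{theorem}

The theorem is usually stated for the reflection representation. Passing to the permutation representation only tensors every bimodule with $\BR[x_1+\dots+x_n]$. This is the one deep result that we use.

\section{Monotone maps for Soergel bimodules}
\label{sec:monotone}

\subsection{Definitions}

Let $B$ be a graded $R$-bimodule. We write $x_a$ for left multiplication by the $a$-th variable and $y_a$ for right multiplication by it. These $2n$ operators commute. For $1\leq a\leq n$ and $0\leq b\leq n$, put
\[
D_{a,b}:=\prod_{c=1}^{b}(y_c-x_a),\qquad
\Gamma_{a,b}(B):=\ker\bigl(D_{a,b}:B\to B\bigr).
\]
Here $D_{a,0}$ is the identity. Let $\overline B=B/R_+B$ be the quotient by the left action, and define
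\[
Z_{a,b}(B):=\text{the image of }\Gamma_{a,b}(B)\text{ in }\overline B .
\]
For each $a$ this is an increasing chain $0=Z_{a,0}\subseteq Z_{a,1}\subseteq\dots\subseteq Z_{a,n}$ of graded subspaces. When $B\in\calS$, the finite-dimensional space $\overline B$ is the \emph{Soergel module} of $B$.

\begin{definition}
An \emph{adapted basis} for $B$ is a homogeneous basis of $\overline B$, together with a label $f_v\in\calO_n$ for each basis vector $v$, such that
\[
Z_{a,b}(B)=\operatorname{span}\{\,v: f_v(a)\leq b\,\}\qquad\text{for all }a,b .
\]
\end{definition}

For instance, $D_{a,b}$ acts on $R$ as multiplication by $\prod_{c\leq b}(x_c-x_a)$. It is zero if $a\leq b$ and injective otherwise. Hence the vector $1\in\overline R$, labeled by the identity map, is an adapted basis for $R$.

The labels can be counted without choosing a basis. For $f\in\calO_n$, set
\[
Z_f(B):=\bigcap_{a=1}^nZ_{a,f(a)}(B),\qquad
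M_f(B):=Z_f(B)\Big/\sum_{a=1}^n\bigl(Z_f(B)\cap Z_{a,f(a)-1}(B)\bigr).
\]

\begin{lemma}
\label{lem:additive}
The graded space $M_f(B)$ depends only on the isomorphism class of $B$, and $M_f$ commutes with shifts and finite direct sums. If $B$ has an adapted basis, then the vectors labeled $f$ give a basis of $M_f(B)$.
\end{lemma}

\begin{proof}
A bimodule map commutes with every $D_{a,b}$, so it respects the subspaces $Z_{a,b}$. For $B=B'\oplus B''$ we have $Z_{a,b}(B)=Z_{a,b}(B')\oplus Z_{a,b}(B'')$. Sums and intersections of such subspaces decompose in the same way. This proves the first assertion.

Given an adapted basis, $Z_f(B)$ is spanned by the vectors $v$ with $f_v(a)\leq f(a)$ for all $a$. The subspace that we divide by is spanned by those among them for which some inequality is strict. The remaining vectors are the ones with $f_v=f$.
\end{proof}

\subsection{Simultaneous splitting}

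We now compute the effect of tensoring with $B_i$. Fix $1\leq i<n$ and put $B'=B\otimes_{R^{s_i}}R$, so that $B\otimes_RB_i=B'(1)$. Both $\{1,x_{i+1}\}$ and $\{1,x_i\}$ are bases of $R$ over $R^{s_i}$. The first gives a decomposition of left $R$-modules $B'=(B\otimes1)\oplus(B\otimes x_{i+1})$, and hence
\begin{equation}
\label{eq:split}
\overline{B'}=(\overline B\otimes1)\oplus(\overline B\otimes x_{i+1}).
\end{equation}

\begin{proposition}
\label{prop:split}
For every $a$, the decomposition~\eqref{eq:split} restricts to
\[
Z_{a,b}(B')=
\begin{cases}
\bigl(Z_{a,b}(B)\otimes1\bigr)\oplus\bigl(Z_{a,b}(B)\otimes x_{i+1}\bigr),& b\neq i,\\[2pt]
\bigl(Z_{a,i-1}(B)\otimes1\bigr)\oplus\bigl(Z_{a,i+1}(B)\otimes x_{i+1}\bigr),& b=i.
\end{cases}
\]
\end{proposition}

\begin{proof}
Suppose that $b\neq i$. Then $D_{a,b}$ is symmetric in $y_i$ and $y_{i+1}$, so it passes through the tensor product:
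\begin{equation}
\label{eq:pass}
D_{a,b}(m\otimes r)=(D_{a,b}m)\otimes r\qquad(b\neq i).
\end{equation}
Therefore $\Gamma_{a,b}(B')=(\Gamma_{a,b}(B)\otimes1)\oplus(\Gamma_{a,b}(B)\otimes x_{i+1})$, which gives the first case.

For $b=i$, define maps $\alpha,\beta:B\oplus B\to B'$ by
\begin{align*}
\alpha(m_0,m_1)&=m_0\otimes1+(y_{i+1}-x_a)(m_1\otimes1),\\
\beta(m_0,m_1)&=m_0\otimes1+(y_i-x_a)(m_1\otimes1).
\end{align*}
Explicitly, $\alpha(m_0,m_1)=(m_0-x_am_1)\otimes1+m_1\otimes x_{i+1}$, and the same formula holds for $\beta$ with $x_i$ in place of $x_{i+1}$. Thus both maps are bijective. We have
\[
D_{a,i}=(y_i-x_a)D_{a,i-1},\qquad D_{a,i}\,(y_{i+1}-x_a)=D_{a,i+1}.
\]
Applying~\eqref{eq:pass} with $b=i-1$ and $b=i+1$, we obtain
\begin{align*}
D_{a,i}\,\alpha(m_0,m_1)
&=(y_i-x_a)\bigl(D_{a,i-1}m_0\otimes1\bigr)+D_{a,i+1}m_1\otimes1\\
&=\beta\bigl(D_{a,i+1}m_1,\ D_{a,i-1}m_0\bigr).
\end{align*}
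Since $\alpha$ and $\beta$ are bijective, it follows that
\[
\Gamma_{a,i}(B')=\alpha\bigl(\Gamma_{a,i-1}(B)\oplus\Gamma_{a,i+1}(B)\bigr).
\]
The term $x_am_1\otimes1$ vanishes in $\overline{B'}$. So the image of $\alpha(m_0,m_1)$ there is $\overline{m_0}\otimes1+\overline{m_1}\otimes x_{i+1}$, which gives the second case.
\end{proof}

The map $\alpha$ depends on $a$, so the $n$ chains $\Gamma_{a,\bullet}(B')$ are split by $n$ different decompositions of $B'$. The point of the proposition is that all of these reduce to the single decomposition~\eqref{eq:split}.

\begin{corollary}
\label{cor:step}
Suppose that $B$ has an adapted basis. Then $B\otimes_RB_i$ has an adapted basis consisting, for each basis vector $v$ of degree $d$, of
\begin{itemize}
\item the vector $v\otimes1$, of degree $d-1$ and with label $u_i\circ f_v$;
\item the vector $v\otimes x_{i+1}$, of degree $d+1$ and with label $d_i\circ f_v$.
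\end{itemize}
\end{corollary}

\begin{proof}
For $b\neq i$, each of the conditions $u_i(c)\leq b$ and $d_i(c)\leq b$ is equivalent to $c\leq b$. For $b=i$, the first is equivalent to $c\leq i-1$ and the second to $c\leq i+1$. Take $c=f_v(a)$ and compare with Proposition~\ref{prop:split}.
\end{proof}

\subsection{Positivity}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:additive}, the assignment
\[
[B]\longmapsto\sum_{f\in\calO_n}\dim_qM_f(B)\;f
\]
is a well-defined $\BZ[q^{\pm1}]$-linear map on $[\calS]$. Let $\rho$ be its composite with the isomorphism of Theorem~\ref{thm:soergel}.

Starting from $R$ and applying Corollary~\ref{cor:step} repeatedly, we get an adapted basis for every Bott--Samelson bimodule. Counting its labels by Lemma~\ref{lem:additive} gives
\[
\rho(C_{i_1}\cdots C_{i_m})=(q\,u_{i_1}+q^{-1}d_{i_1})\cdots(q\,u_{i_m}+q^{-1}d_{i_m}),
\]
including the case $m=0$. The products $C_{i_1}\cdots C_{i_m}$ span $H_n$, and $\rho$ is multiplicative on them. Hence $\rho$ is an algebra homomorphism. Finally,
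\[
\rho_f(C_w)=\dim_qM_f(B_w)\in\BZ_{\geq0}[q^{\pm1}].\qedhere
\]
\end{proof}

\begin{corollary}
Every Soergel bimodule has an adapted basis.
\end{corollary}

\begin{proof}
Finite-dimensional graded spaces with a family of graded subspaces $Z_{a,b}$ form a Krull--Schmidt category. To have an adapted basis is to be a direct sum of one-dimensional objects with labels in $\calO_n$. Bott--Samelson bimodules have this property, and by the Krull--Schmidt theorem it passes to direct summands.
\end{proof}

\begin{example}
\label{ex:small}
We write a monotone map as its list of values. For $n=3$,
\[
\rho(C_1C_2)=q^2\,(333)+(222)+(113)+q^{-2}\,(112).
\]
Multiplying by $\rho(C_1)$ and using $C_{321}=C_1C_2C_1-C_1$, we find
\[
\rho(C_{321})=[2]\bigl(q^2\,(333)+(222)+q^{-2}\,(111)\bigr).
\]
For $n=4$, put $\kappa=q^3(4444)+q\,(3333)+q^{-1}(2222)+q^{-3}(1111)$. The singular permutation $4231$ satisfies $C_{4231}=C_1C_3C_2C_1C_3-[2]\,C_1C_3$, and expanding gives
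\[
\rho(C_{4231})=[2]^2\kappa+[2]\,\rho(C_1C_3).
\]
\end{example}

\section{Elementary expansions of Kazhdan--Lusztig elements}
\label{sec:expansion}

\subsection{Fixed points and exterior powers}

Let $\Lambda^j$ be the $j$-th exterior power of the free $\BZ[q^{\pm1}]$-module with basis $\epsilon_1,\dots,\epsilon_n$. For a $j$-element set $K$, let $\epsilon_K$ be the wedge product of the $\epsilon_a$, $a\in K$, in increasing order. The monoid $\calO_n$ acts on the right by $\epsilon_a\cdot f=\epsilon_{f(a)}$. Through $\rho$, this makes $\Lambda^j$ a right $H_n$-module.

\begin{lemma}
\label{lem:wedge}
For $f\in\calO_n$, the coefficient of $\epsilon_K$ in $\epsilon_K\cdot f$ is $1$ if $K\subseteq\Fix(f)$ and $0$ otherwise. At $q=1$, the $S_n$-module $\Lambda^j$ is the $j$-th exterior power of the permutation representation.
\end{lemma}

\begin{proof}
Since $f$ is monotone, $\epsilon_K\cdot f$ equals $\epsilon_{f(K)}$ when $f$ is injective on $K$, and it vanishes otherwise. A monotone bijection of a finite chain is the identity, so $f(K)=K$ exactly when $K\subseteq\Fix(f)$.

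At $q=1$, the transposition $s_i=C_i-1$ acts as $u_i+d_i-1$. If $K$ contains neither $i$ nor $i+1$, this operator fixes $\epsilon_K$. If $K$ contains exactly one of them, then one of $u_i,d_i$ fixes $\epsilon_K$ and the other sends it to $\epsilon_{s_iK}$, so the result is $\epsilon_{s_iK}$. If $K$ contains both, the result is $-\epsilon_K$. This is the usual action of $s_i$ on the exterior power.
\end{proof}

\subsection{The number of parts}

Define $\theta_k:=\sum_{\lambda\vdash n,\ \ell(\lambda)=k}\phi^\lambda$ for $1\leq k\leq n$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $h\in H_n$. We compute the trace of $h$ on $\Lambda^j$ in two ways. By Lemma~\ref{lem:wedge}, a monotone map $f$ has trace $\binom{|\Fix(f)|}{j}$. By the same lemma, $\Lambda^j|_{q=1}$ has Frobenius characteristic $e_jh_{n-j}$. Equations~\eqref{eq:binom} and~\eqref{eq:tits} now give
\[
\sum_{f\in\calO_n}\rho_f(h)\binom{|\Fix(f)|}{j}
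=\sum_{\lambda\vdash n}\phi^\lambda(h)\binom{\ell(\lambda)}{j}.
\]
Multiply by $(z-1)^j$ and sum over $0\leq j\leq n$. We obtain
\[
\sum_{f\in\calO_n}\rho_f(h)\,z^{|\Fix(f)|}=\sum_{k=1}^n\theta_k(h)\,z^k .
\]
Take $h=C_w$, compare coefficients of $z^k$, and apply Theorem~\ref{thm:A}.
\end{proof}

\begin{corollary}
\label{cor:cone}
Let $\psi$ be a real linear combination of the hook characters $\chi^{(n-j,1^j)}$. Then $\psi(C_w)$ has nonnegative coefficients for every $w\in S_n$ if and only if $\psi$ is a nonnegative combination of monomial characters.
\end{corollary}

\begin{proof}
By~\eqref{eq:hookkostka}, $\chi^{(n-j,1^j)}=\sum_k\binom{k-1}{j}\theta_k$. Hence $\psi=\sum_ka_k\theta_k$ for some real numbers $a_k$, and the second condition says that all $a_k\geq0$. It implies the first by Theorem~\ref{thm:B}.

Conversely, let $w$ be the longest element of a Young subgroup $S_\mu$ with $\ell(\mu)=k$. At $q=1$ we have $C_w=\sum_{y\in S_\mu}y$. Frobenius reciprocity gives $\phi^\lambda(C_w)=|S_\mu|\langle m_\lambda,h_\mu\rangle$, so $\psi(C_w)=|S_\mu|\,a_k$.
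\end{proof}

\begin{remark}
McNulty~\cite{McNa,McNb} obtains positivity on the whole semiring generated by Schur functions and hook monomial symmetric functions. For $2\leq k\leq n-2$, the function $\sum_{\ell(\lambda)=k}m_\lambda$ lies outside that semiring. Indeed, a product of two nonconstant $m$-positive functions contains terms $m_{\lambda\cup\mu}$ and $m_{\lambda+\mu}$ of different lengths. A single Schur function contains $m_{(1^n)}$. This leaves only sums of hook monomials, and these omit $m_{(n-k,2,1^{k-2})}$.
\end{remark}

\subsection{Sink sets}

For $J\subseteq\{1,\dots,n\}$, define
\[
\sigma_J(h):=\sum_{\Fix(f)=J}\rho_f(h).
\]
By Theorem~\ref{thm:A}, each $\sigma_J(C_w)$ lies in $\BZ_{\geq0}[q^{\pm1}]$. These polynomials refine Theorem~\ref{thm:B}, and at $q=1$ they have a closed form. Let $\cyc(y)$ be the number of cycles of a permutation $y$. Let $A_K$ be the principal submatrix of $A$ indexed by $K$.

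\begin{corollary}
\label{cor:sinkset}
For every $w\in S_n$ and every $J$,
\[
\sum_{y}(-1)^{|J|-\cyc(y)}P_{y,w}(1)\ \geq\ 0,
\]
where $y$ runs over the permutations all of whose cycles meet $J$. For every totally nonnegative $n\times n$ matrix $A$,
\[
\sum_{K\supseteq J}(-1)^{|K\setminus J|}\det(A_K)\,\per(A_{K^c})\ \geq\ 0 .
\]
\end{corollary}

\begin{proof}
Set $q=1$. For $y\in S_n$, let $\delta_K(y)=\sgn(y|_K)$ if $y(K)=K$, and let $\delta_K(y)=0$ otherwise. This is the diagonal entry of $y$ at $\epsilon_K$. By Lemma~\ref{lem:wedge},
\begin{equation}
\label{eq:delta}
\delta_K=\sum_{J\supseteq K}\sigma_J,\qquad\text{and hence}\qquad
\sigma_J=\sum_{K\supseteq J}(-1)^{|K\setminus J|}\delta_K .
\end{equation}
In the last sum, evaluated at $y$, only unions $K$ of cycles of $y$ contribute. The sum therefore factors over the cycles $\gamma$ of $y$. A cycle disjoint from $J$ contributes $1+(-1)^{|\gamma|}(-1)^{|\gamma|-1}=0$. A cycle meeting $J$ must lie in $K$, and it contributes $(-1)^{|\gamma\setminus J|}(-1)^{|\gamma|-1}=(-1)^{|\gamma\cap J|-1}$. So the first expression in the statement is $\sigma_J(C_w)$, which is nonnegative.

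By~\eqref{eq:delta}, the second expression is $\sum_y\sigma_J(y)\prod_aA_{a,y(a)}$. Rhoades and Skandera~\cite{RS06} showed that such a sum equals $\sum_w\sigma_J(C_w)\operatorname{Imm}_w(A)$, where the Kazhdan--Lusztig immanants $\operatorname{Imm}_w$ are nonnegative on totally nonnegative matrices.
\end{proof}

\begin{remark}
\label{rem:limit}
The individual coefficients $\phi^\lambda(h)$ are not determined by $\rho(h)$. For $n=4$ one has $\rho(C_{4321})=[2][3]\,\kappa$, with $\kappa$ as in Example~\ref{ex:small}. So $\rho$ annihilates
\[
h=[3]\bigl(C_{4231}-[2]\,C_1C_3\bigr)-[2]\,C_{4321},
\]
although $X_h=[2]^3[3]\,(e_{31}-e_{22})$. Separating partitions of equal length needs more structure than the flags $Z_{a,\bullet}$.
\end{remark}

\section{Routings of annular webs}
\label{sec:webs}

\subsection{Definitions}

We use the conventions of~\cite{OY26}. An \emph{annular web} $W$ is a finite trivalent graph in the annulus, possibly with vertex-free circles, whose edges all run in the direction of the core circle. Each edge $e$ has a positive thickness $t(e)$, and thickness is conserved at every vertex. The total thickness crossing a radial segment is the \emph{degree} of $W$. A vertex with two incoming edges is a \emph{merge}. At a merge $m$, we write $a_m$ and $b_m$ for the thicknesses of the left and right incoming edges $e_{\mathrm L}$ and $e_{\mathrm R}$.

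A \emph{coloring} $c$ gives each edge $e$ a set of $t(e)$ positive integers, so that at every vertex the set on the thickest edge is the union of the other two. The edges carrying a color $i$ form disjoint \emph{loops}, that is, embedded oriented circles. Let $c_i$ be the number of these loops, and set
\[
X_W=\sum_cq^{\inv(c)}\prod_ix_i^{c_i},\qquad
\inv(c)=\sum_{m}\ \sum_{i\in c(e_{\mathrm R}),\ j\in c(e_{\mathrm L})}\sgn(i-j).
\]
By~\cite[Theorem~A]{OY26}, $X_W$ is symmetric.

\begin{definition}
A \emph{routing} $r$ of $W$ is a choice of one incoming edge at each merge. Its weight $\wt(r)$ is the product over all merges of
\[
q^{b_m}\qbinom{a_m+b_m-1}{b_m}\ \text{ if $e_{\mathrm L}$ is chosen},\qquad
q^{-a_m}\qbinom{a_m+b_m-1}{a_m}\ \text{ if $e_{\mathrm R}$ is chosen}.
\]
\end{definition}

A routing assigns a predecessor to every edge. For an edge leaving a merge it is the chosen edge, and for an edge leaving any other vertex it is the unique incoming edge. A vertex-free circle is its own predecessor. Since $W$ is trivalent, the cycles of the predecessor map are pairwise disjoint loops. Their number is $\cyc(r)$, and $\cyc(r)\geq1$ when $W$ is nonempty.

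\subsection{The state sum}

Let $S$ be a set of disjoint loops of $W$. We form a web $W\setminus S$ by lowering the thickness by one along $S$, deleting edges of thickness zero, and erasing bivalent vertices. Its degree is $\deg W-|S|$. Let $\iota(S)$ be the sum of $b_m$ over the merges that $S$ enters from the left, minus the sum of $a_m$ over those it enters from the right. Finally, put
\[
\nu(W):=\prod_m\qbinom{a_m+b_m}{a_m}.
\]

\begin{lemma}
\label{lem:twosums}
Let $W$ have degree $n$. For $0\leq j\leq n$,
\begin{align}
\sum_r\wt(r)\binom{\cyc(r)}{j}&=\sum_{|S|=j}q^{\iota(S)}\,\nu(W\setminus S),\label{eq:routes}\\
\langle X_W,h_je_{n-j}\rangle&=\sum_{|S|=j}q^{\iota(S)}\,\langle X_{W\setminus S},e_{n-j}\rangle.\label{eq:colors}
\end{align}
\end{lemma}

\begin{proof}
The left side of~\eqref{eq:routes} counts routings together with a set $S$ of $j$ of their cycles. Fix a set $S$ of $j$ disjoint loops. They are cycles of $r$ exactly when $r$ chooses the edge of $S$ at every merge on $S$. The weights at these merges multiply to $q^{\iota(S)}$ times their factors in $\nu(W\setminus S)$. At any other merge both choices are allowed. The two weights add up to $\qbinom{a_m+b_m}{a_m}$ by the $q$-Pascal identity. This proves~\eqref{eq:routes}.

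A coloring of $W$ consists of the set $S$ of loops of color $1$ and a coloring of $W\setminus S$ by the colors $2,3,\dots$. As $1$ is the smallest color, it contributes $\iota(S)$ to $\inv$. Hence
\[
X_W(x_1,x_2,\dots)=\sum_Sq^{\iota(S)}x_1^{|S|}\,X_{W\setminus S}(x_2,x_3,\dots).
\]
On symmetric functions, taking the coefficient of $x_1^j$ is adjoint to multiplication by $h_j$. Pairing with $e_{n-j}$ gives~\eqref{eq:colors}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We first show by induction on $n$ that $\langle X_W,e_n\rangle=\nu(W)$. This is clear for the empty web. For $n\geq1$, take the alternating sum over $j$ in each identity of Lemma~\ref{lem:twosums}. The left side of~\eqref{eq:routes} gives zero because $\cyc(r)\geq1$. The left side of~\eqref{eq:colors} gives zero because $\sum_j(-1)^jh_je_{n-j}=0$. On the right sides, the terms with $j\geq1$ agree by induction. So the terms with $j=0$ agree, which is the claim.

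The right sides of~\eqref{eq:routes} and~\eqref{eq:colors} are therefore equal for every $j$. By~\eqref{eq:binom},
\[
\sum_r\wt(r)\binom{\cyc(r)}{j}=\sum_{\lambda\vdash n}\binom{\ell(\lambda)}{j}\,[e_\lambda]X_W .
\]
Multiplying by $(z-1)^j$ and summing proves the first formula. The second follows from it, since~\eqref{eq:hookkostka} gives $[s_{(j+1,1^{n-j-1})}]\,e_\lambda=\binom{\ell(\lambda)-1}{j}$.
\end{proof}

\section{Comparison with acyclic orientations of graphs}
\label{sec:graphs}

Let $\pi\in\calO_n$ satisfy $\pi(i)\geq i$ for all $i$. The unit interval graph $G(\pi)$ has vertices $1,\dots,n$ and edges $\{i,j\}$ for $i<j\leq\pi(i)$. There is a corresponding \emph{codominant} permutation $w_\pi$. Its lower Bruhat interval consists of the $y$ with $y(i)\leq\pi(i)$ for all $i$, and $P_{y,w_\pi}=1$ on this interval~\cite{Hai93}. At $q=1$, the function $X_{C_{w_\pi}}$ is the chromatic symmetric function of $G(\pi)$~\cite{CHSS16}.

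\begin{proposition}
\label{prop:graphs}
At $q=1$, the number $\sigma_J(C_{w_\pi})$ counts the acyclic orientations of $G(\pi)$ whose set of sinks is exactly $J$.
\end{proposition}

\begin{proof}
By~\eqref{eq:delta}, it suffices to show that $\delta_K(C_{w_\pi})$ counts the acyclic orientations in which every vertex of $K$ is a sink. There are none unless $K$ is independent. If $K$ is independent, they correspond to the acyclic orientations of $G(\pi)-K$.

Let $A$ be the matrix with $A_{ij}=1$ for $j\leq\pi(i)$ and $A_{ij}=0$ otherwise. Then
\[
\delta_K(C_{w_\pi})=\det(A_K)\,\per(A_{K^c}).
\]
Each principal submatrix of $A$ is the matrix attached in the same way to the induced subgraph. If $K$ is independent, then $A_K$ is lower unitriangular and has determinant $1$. Otherwise the monotone map describing $A_K$ is not the identity, hence not injective. Two rows then coincide, and the determinant is $0$.

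Let $\pi'$ be the monotone map describing $G(\pi)-K$. Expanding row by row gives $\per(A_{K^c})=\prod_i(\pi'(i)-i+1)$. This product also counts the acyclic orientations of $G(\pi')$. Indeed, insert the vertices in decreasing order. The $\pi'(i)-i$ neighbors of $i$ that are already present form a clique, so they are totally ordered, and $i$ may take any position among them.
\end{proof}

For the path on three vertices, $X_{C_1C_2}=[3]\,e_3+e_{21}$. The four maps in $\rho(C_1C_2)$, listed in Example~\ref{ex:small}, have fixed sets $\{3\}$, $\{2\}$, $\{1,3\}$ and $\{1\}$. These are the sink sets of the four orientations of the path. In general, Proposition~\ref{prop:graphs} shows that Theorem~\ref{thm:B} specializes to Stanley's theorem at codominant permutations.

\begin{thebibliography}{CHSS16}

\bibitem[AN22]{AN22} A.~Abreu and A.~Nigro, \emph{An update on Haiman's conjectures}, arXiv:2206.00073.

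\bibitem[AR93]{AR93} F.~C. Alcaraz and V.~Rittenberg, \emph{Reaction-diffusion processes as physical realizations of Hecke algebras}, Phys. Lett. B \textbf{314} (1993), 377--380.

\bibitem[BB03]{BB03} S.~Billey and T.~Braden, \emph{Lower bounds for Kazhdan--Lusztig polynomials from patterns}, Transform. Groups \textbf{8} (2003), 321--332.

\bibitem[CHSS16]{CHSS16} S.~Clearman, M.~Hyatt, B.~Shelton, and M.~Skandera, \emph{Evaluations of Hecke algebra traces at Kazhdan--Lusztig basis elements}, Electron. J. Combin. \textbf{23} (2016), Paper 2.7.

\bibitem[DW26]{DW26} X.~Dong and T.~Wu, \emph{Two open problems on monomial immanants and normalized immanants}, arXiv:2612.21372.

\bibitem[EW14]{EW14} B.~Elias and G.~Williamson, \emph{The Hodge theory of Soergel bimodules}, Ann. of Math. \textbf{180} (2014), 1089--1136.

\bibitem[For93]{For93} R.~Forman, \emph{Determinants of Laplacians on graphs}, Topology \textbf{32} (1993), 35--46.

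\bibitem[GH07]{GH07} I.~Grojnowski and M.~Haiman, \emph{Affine Hecke algebras and positivity of LLT and Macdonald polynomials}, preprint, 2007.

\bibitem[Gob17]{Gob17} T.~Gobet, \emph{Twisted filtrations of Soergel bimodules and linear Rouquier complexes}, arXiv:1601.00339.

\bibitem[GP00]{GP00} M.~Geck and G.~Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.

\bibitem[Hai93]{Hai93} M.~Haiman, \emph{Hecke algebra characters and immanant conjectures}, J. Amer. Math. Soc. \textbf{6} (1993), 569--595.

\bibitem[Hik24]{Hik24} T.~Hikita, \emph{A proof of the Stanley--Stembridge conjecture}, arXiv:2410.12758.

\bibitem[Ken11]{Ken11} R.~Kenyon, \emph{Spanning forests and the vector bundle Laplacian}, Ann. Probab. \textbf{39} (2011), 1983--2017.

\bibitem[Mac95]{Mac95} I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

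\bibitem[McN26a]{McNa} K.~McNulty, \emph{Hook monomial immanants are Kazhdan--Lusztig positive}, arXiv:2610.39021.

\bibitem[McN26b]{McNb} K.~McNulty, \emph{A proof of Haiman's conjecture for hook shapes}, arXiv:2612.11330.

\bibitem[McN26c]{McNc} K.~McNulty, \emph{Haiman's conjecture for $n\le10$: Kazhdan--Lusztig positivity of monomial immanants}, arXiv:2610.41555.

\bibitem[Ope26]{OAI26} OpenAI, \emph{Elementary positivity of chromatic quasisymmetric functions}, preprint, September 2026.

\bibitem[OY26]{OY26} J.~Oh and S.~Yoon, \emph{Chromatic symmetric functions for annular webs}, arXiv:2609.22708.

\bibitem[QR18]{QR18} H.~Queffelec and D.~E.~V. Rose, \emph{Sutured annular Khovanov--Rozansky homology}, Trans. Amer. Math. Soc. \textbf{370} (2018), 1285--1319.

\bibitem[RS06]{RS06} B.~Rhoades and M.~Skandera, \emph{Kazhdan--Lusztig immanants and products of matrix minors}, J. Algebra \textbf{304} (2006), 793--811.

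\bibitem[Soe92]{Soe92} W.~Soergel, \emph{The combinatorics of Harish-Chandra bimodules}, J. Reine Angew. Math. \textbf{429} (1992), 49--74.

\bibitem[Sta95]{Sta95} R.~P. Stanley, \emph{A symmetric function generalization of the chromatic polynomial of a graph}, Adv. Math. \textbf{111} (1995), 166--194.

\bibitem[SW16]{SW16} J.~Shareshian and M.~L. Wachs, \emph{Chromatic quasisymmetric functions}, Adv. Math. \textbf{295} (2016), 497--551.

\bibitem[Tur88]{Tur88} V.~G. Turaev, \emph{The Conway and Kauffman modules of a solid torus}, Zap. Nauchn. Sem. LOMI \textbf{167} (1988), 79--89.

\end{thebibliography}

\end{document}
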